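\documentclass{revtex4}
\usepackage{amsfonts,amssymb,amsmath}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Critical Mass and Exact Spectrum for Hawking Radiation of Vector Particles From Warped AdS$_3$ Black Hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Proca equation (PE) is solved without the WKB approximation outside the spacelike stretched warped AdS$_3$ black hole (WAdS$_3$BH). We prove that the field has a stationary quantum state if and only if its mass satisfies $m\ell\geq\nu+\frac12\sqrt{3(\nu^2-1)}$, where $\nu>1$ is the warp factor. Below this mass one helicity grows exponentially, at a rate that we find exactly. At and above it, all solutions with smooth compactly supported data decay locally at least as fast as $t^{-3/2}$. In that range we construct the Unruh state and obtain its Hawking radiation (HR) in closed form. The radiation is polarized, and the known tunneling rate is a strict upper bound on it.
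\end{abstract}

\maketitle

\section{Introduction}

A black hole (BH) radiates thermally, and a steady flux of HR is described by the Unruh state \cite{Hawking,Unruh}. A quick way to the temperature is the Hamilton-Jacobi method (HJM) \cite{Review}. Gursel and Sakalli \cite{GS} applied it to the PE on the WAdS$_3$BH \cite{Warped}. They found the rate $\exp(-E_{net}/T_H)$, with $T_H$ the Hawking temperature, for any mass and polarization. Since the HJM uses only the pole at the horizon, it does not determine how much radiation reaches infinity, or whether steady emission is possible. For the Schwarzschild and Kerr BHs, Proca spectra have recently been computed from the full field equation \cite{PK,Calza}.

On the WAdS$_3$BH, scalar absorption was studied in \cite{Oh,Kao}. Ferreira \cite{Ferreira} found scalar mode stability for $m^2\ell^2\geq-(\nu^2+3)/4$, and a Hartle-Hawking state was constructed inside a mirror in \cite{FL}. The closest work on vectors is that of Chen and Xu \cite{CX}. They reduced each helicity to a hypergeometric equation for $\Psi_t$, found the effective squared masses $m^2\pm2\nu m/\ell$, and computed quasinormal modes. They also wrote down the solutions with $\Psi_t=0$ at frequencies $\pm im$. For the helicity they treat in detail, the growing one is outgoing at the horizon and is discarded. For the other helicity they select modes by a flux condition at infinity. Chen, Ning and Xu \cite{CNX} obtained vector correlators and cross sections up to normalization, and associated complex conformal weights with superradiance and possible instability. These works do not treat the initial value problem or the existence of a quantum state for the vector field.

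Here we settle both questions. Two masses, independent of the horizon radii, control the answer:
\begin{equation}
m_c=\frac{\nu^2+3}{4\nu},\qquad m_*=\nu+\frac12\sqrt{3(\nu^2-1)}. \label{masses}
\end{equation}
The exact exponential growth rate of the Proca field is
\begin{equation}
\gamma(m)=\begin{cases}
m, & 0<m\leq m_c,\\[2pt]
\sqrt{m^2-\dfrac{4\nu^2}{3(\nu^2-1)}(m-m_c)^2}, & m_c\leq m\leq m_*,\\[8pt]
0, & m\geq m_*.
\end{cases} \label{rate}
\end{equation}
Steady HR is thus impossible for $m<m_*$. For $m\geq m_*$ we replace the tunneling rate by the exact spectrum (\ref{spectrum}). To our knowledge, the threshold, the rate (\ref{rate}) and the decay estimate are new.

Section II describes the geometry. In Sec. III we reduce the PE and bound its Green function uniformly in the angular momentum. Section IV treats growth and decay, Sec. V treats the HR, and Sec. VI concludes.

We set $c=G=k_B=\hbar=\ell=1$ and assume $\nu>1$, $r_+>r_-\geq0$ and $m>0$. The Proca field is a test field.

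\section{WAdS$_3$BH Spacetime}

Let
\begin{equation}
\lambda=\nu^2+3,\qquad a=\frac{2\nu}{\lambda},\qquad b=\frac{\sqrt{3(\nu^2-1)}}{\lambda},\qquad
\delta=\frac{r_++r_--\sqrt{\lambda r_+r_-}/\nu}{r_+-r_-}.
\end{equation}
Then $a^2-b^2=1/\lambda$, $\delta>0$, $m_c=1/(2a)$ and $m_*=1/[2(a-b)]$. In the coordinates
\begin{equation}
x=\frac{2r-r_+-r_-}{r_+-r_-},\qquad y=\frac{\lambda(r_+-r_-)}{4}\,\phi ,
\end{equation}
the line element of \cite{Warped,GS} reads
\begin{equation}
ds^2=\xi^2+\frac1\lambda\left[\frac{dx^2}{x^2-1}-(x^2-1)dy^2\right],\qquad \xi=dt+a(x+\delta)dy. \label{metric}
\end{equation}
We identify vectors with one-forms, so $\xi$ is the unit spacelike Killing vector $\partial_t$. The exterior is $x>1$. The temperature and the magnitude of the angular velocity are
\begin{equation}
T_H=\frac{1}{2\pi a(1+\delta)}=\frac{\lambda(r_+-r_-)}{4\pi\left(2\nu r_+-\sqrt{\lambda r_+r_-}\right)},\qquad
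\Omega_H=\frac{2}{2\nu r_+-\sqrt{\lambda r_+r_-}}.
\end{equation}

Put $H=g_{yy}=b^2x^2+2a^2\delta x+a^2\delta^2+1/\lambda$. The metric also takes the form
\begin{equation}
ds^2=N^2(-dt^2+dr_*^2)+H(dy+N^ydt)^2,\quad N^2=\frac{x^2-1}{\lambda H},\quad N^y=\frac{a(x+\delta)}{H},\quad dr_*=\frac{\sqrt H\,dx}{x^2-1}. \label{adm}
\end{equation}
Since $b>0$, $r_*$ covers the whole real line, and causal curves obey $|dr_*|\leq|dt|$. Hence the slices of constant $t$ are Cauchy surfaces of the exterior, in agreement with the causal diagrams of \cite{JMR}. In contrast to AdS$_3$, there is no boundary condition to choose at infinity.

With $z=(x-1)/(x+1)$ and $\epsilon=\pm$, define
\begin{equation}
v_\epsilon=y-\frac\epsilon2\ln z,\qquad
\tau_\epsilon=t+\frac{\epsilon a}{2}\left[(1+\delta)\ln(x-1)+(1-\delta)\ln(x+1)\right].
\end{equation}
Then $\xi=d\tau_\epsilon+a(x+\delta)dv_\epsilon$, and the chart $(\tau_+,v_+,x)$ is regular on the future horizon. The frame dual to $(\xi,dv_+,dv_-)$ is $(\partial_t,X_+,X_-)$, where
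\begin{equation}
X_\epsilon=\tfrac12\left[\partial_y-a(x+\delta)\partial_t-\epsilon(x^2-1)\partial_x\right].
\end{equation}

We write $(\curl V)^\alpha=\varepsilon^{\alpha\beta\sigma}\nabla_\beta V_\sigma$, $(U\times V)^\alpha=\varepsilon^{\alpha\beta\sigma}U_\beta V_\sigma$ and $JV=\xi\times V$. We will use
\begin{equation}
\iota_UdV=U\times\curl V,\qquad \dv(U\times V)=V\cdot\curl U-U\cdot\curl V. \label{vec}
\end{equation}
Since $d\xi=a\,dx\wedge dy$, we can fix the orientation by $\curl\xi=2\nu\xi$. The first identity then gives $JV=-\lambda^{-1}\iota_V(dx\wedge dy)$, so that
\begin{equation}
J\xi=0,\qquad J\,dv_\epsilon=\epsilon\,dv_\epsilon .
\end{equation}

\section{Proca Equation in WAdS$_3$BH}

\subsection{Reduction to scalar equations}

In three dimensions the PE is $\curl^2\Psi=m^2\Psi$. Each solution is the sum of two self-dual fields \cite{TPN}, namely $\frac12(\Psi+\mu^{-1}\curl\Psi)$ with $\mu=\pm m$. We call the sign of $\mu$ the helicity, and study
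\begin{equation}
(\curl-\mu)\Psi=S \label{sd}
\end{equation}
for smooth compactly supported $S$.

On a globally hyperbolic spacetime, $\curl^2-m^2$ has unique retarded and advanced inverses on such sources, supported in their causal future and past. The construction in \cite{FP} does not depend on the dimension. Composing with $\curl+\mu$ gives the inverses for (\ref{sd}). Multiplying a source-free solution with compactly supported data by a smooth step function of $t$ turns it into a retarded solution. It therefore suffices to study retarded solutions.

The following reduction is a covariant version, with sources, of the one in \cite{CX}. Write $\Psi=\Phi\xi+\psi_+dv_++\psi_-dv_-$, and let $S_\epsilon=S(X_\epsilon)$. Cartan's formula and (\ref{vec}) give $\partial_t\Psi=d\Phi+J\curl\Psi$. Hence
\begin{equation}
(\partial_t-\mu J)\Psi=d\Phi+JS,\qquad\text{that is,}\qquad(\partial_t-\epsilon\mu)\psi_\epsilon=X_\epsilon\Phi+\epsilon S_\epsilon. \label{transport}
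\end{equation}
Introduce an operator $T_\mu$ and its formal transpose,
\begin{equation}
T_\mu f=\partial_tdf+\mu Jdf-\mu^2f\xi,\qquad T_\mu^{t}S=\partial_t\dv S+\mu\dv JS-\mu^2\xi\cdot S.
\end{equation}
We take the divergence of (\ref{transport}), using $\dv\Psi=-\mu^{-1}\dv S$ and $\dv J\Psi=(2\nu-\mu)\Phi-\xi\cdot S$. The result is
\begin{equation}
P_\mu\Phi=-\mu^{-1}T_\mu^tS,\qquad P_\mu=\Box-\mu(\mu-2\nu). \label{scalar}
\end{equation}
Applying $\partial_t+\mu J$ to (\ref{transport}) gives
\begin{equation}
(\partial_t^2-m^2)\Psi=T_\mu\Phi+(\partial_t+\mu J)JS. \label{recon}
\end{equation}
Conversely, $\curl(f\xi)=2\nu f\xi-Jdf$ and $\curl(Jdf)=\partial_tdf-\xi\Box f$ imply
\begin{equation}
(\curl-\mu)T_\mu f=-\mu\,\xi\,P_\mu f. \label{intertwine}
\end{equation}

\subsection{Radial equation}

From (\ref{metric}),
\[
\Box=\partial_t^2+\lambda\partial_x(x^2-1)\partial_x-\frac{\lambda}{x^2-1}\left[\partial_y-a(x+\delta)\partial_t\right]^2 .
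\]
Let $\zeta=\ln[z/(1-z)]$, and let a prime denote $\partial_\zeta=z(1-z)\partial_z$. For energy $E$ and angular momentum $j\in\mathbb Z$, define $p$ by $py=j\phi$. Then
\begin{equation}
P_\mu\left[e^{-iEt+ij\phi}\sqrt{1-z}\,u\right]=\frac{\lambda\sqrt{1-z}}{z}\,e^{-iEt+ij\phi}\,(u''+Qu),
\end{equation}
where $Q$ is of Eckart's form \cite{Eckart}:
\begin{equation}
Q=k^2(1-z)+\rho^2z-\left[(q-k)^2+\tfrac14\right]z(1-z). \label{Q}
\end{equation}
The parameters are
\begin{gather}
q=aE,\qquad s=p+a\delta E,\qquad k=\frac{q+s}{2}=\frac{E_{net}}{4\pi T_H},\qquad E_{net}=E+j\Omega_H,\\
\rho^2=b^2E^2-\Delta_\mu,\qquad \Delta_\mu=\frac14+\frac{\mu(\mu-2\nu)}{\lambda}=\left(\tfrac12-a\mu\right)^2-b^2m^2. \label{Delta}
\end{gather}
Set $A=\frac12-i(\rho+q)$, $B=\frac12-i(\rho+s)$, $C=1-2ik$ and $D=1-2i\rho$. The solutions that behave as $e^{-ik\zeta}$ at the horizon and as $e^{i\rho\zeta}$ at infinity are, respectively,
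\begin{equation}
u_H=z^{-ik}(1-z)^{-i\rho}F(A,B;C;z),\qquad u_\infty=z^{-ik}(1-z)^{-i\rho}F(A,B;D;1-z).
\end{equation}
Gauss's connection formula gives their Wronskian,
\begin{equation}
W=u_Hu_\infty'-u_H'u_\infty=-\frac{\Gamma(C)\Gamma(D)}{\Gamma(A)\Gamma(B)}. \label{W}
\end{equation}

For the moment we treat $E$ and $\rho$ as independent variables in the region
\begin{equation}
\mathcal U:\qquad -\eta\leq\im E\leq\sigma,\qquad \im\rho\geq-\eta,\qquad|\rho-bE|\leq c_0.
\end{equation}
Here $\sigma$ and $c_0$ are any fixed large numbers. We take $\eta>0$ so small that $\re A,\re B\geq\frac14$ and $\re C,\re D\geq\frac12$. Then $W$ has no zeros or poles in $\mathcal U$. Thus $u''+Qu=g$ has the solution
\begin{equation}
u(\zeta)=\int\mathsf G(\zeta,\zeta_1)g(\zeta_1)d\zeta_1,\qquad \mathsf G=\frac{u_H(\zeta_<)u_\infty(\zeta_>)}{W}, \label{green}
\end{equation}
which is holomorphic in $(E,\rho)$.

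\subsection{A bound uniform in the angular momentum}

The absence of zeros of $W$ does not by itself control the sum over $j$. Let $\Lambda=1+|E|+|j|$, and let $g$ be supported in a fixed compact interval $K$. We now show that there are constants $c,n,n_1$ such that, throughout $\mathcal U$ and for all $j$,
\begin{equation}
\sup_K\left(|u|+|u'|\right)+\left|\int\frac{g\,u_H}{W}d\zeta\right|+\left|\int\frac{g\,u_\infty}{W}d\zeta\right|\leq c\,\Lambda^{n_1}\|g\|_{C^n}. \label{bound}
\end{equation}
The argument adapts red-shift commutation \cite{DR,Warnick} to both ends of the radial interval.

Write $u=z^{-ik}(1-z)^{-i\rho}w$ and $g=z^{1-ik}(1-z)^{1-i\rho}h$. Then $w$ is smooth on $[0,1]$, and the two integrals in (\ref{bound}) are $w(1)$ and $w(0)$. Differentiating the inhomogeneous hypergeometric equation $l$ times gives
\begin{equation}
z(1-z)w^{(l+2)}+\left[C+l-(A+B+2l+1)z\right]w^{(l+1)}-(A+l)(B+l)w^{(l)}=h^{(l)}, \label{hyp}
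\end{equation}
with $w^{(l)}=\partial_z^lw$. For $l=n$, this amounts to shifting each of $k,\rho,q$ by $in/2$. Therefore $u_n=z^{n/2-ik}(1-z)^{n/2-i\rho}w^{(n)}$ obeys
\begin{equation}
u_n''+Q_nu_n=g_n,\qquad Q_n=Q+in\left[k(1-z)+\rho z\right]-\frac{n^2}{4}, \label{shift}
\end{equation}
where $g_n=z^{1+n/2-ik}(1-z)^{1+n/2-i\rho}h^{(n)}$. For $n\geq1$, $u_n$ and $u_n'$ decay exponentially as $\zeta\to\pm\infty$.

Put $Y_1=(1-z)\re k$, $Y_2=bz\re E$, $Y=|Y_1|+|Y_2|$ and $\theta=a/b>1$. Equation (\ref{Q}) can be rearranged as
\[
Q=k^2(1-z)^2+\rho^2z^2+\left(2kq-q^2+\rho^2-\tfrac14\right)z(1-z).
\]
Since $\im k$, $\im q$ and $\rho-b\re E$ are bounded in $\mathcal U$,
\begin{equation}
Q_n=Y_1^2+Y_2^2+2\theta Y_1Y_2-\frac{(\re E)^2}{\lambda}z(1-z)+in(Y_1+Y_2)-\frac{n^2}{4}+O(Y+n).
\end{equation}
The implied constant does not depend on $n,j,E,\rho$ or $z$. The multiplier $M=\theta(Y_1+Y_2)-in$ satisfies $|M'|\leq\theta Y$ and
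\begin{equation}
\im(MQ_n)\geq n\left[(\theta-1)(Y_1^2+Y_2^2)+\frac{n^2}{4}\right]-O\left((Y+n)^2\right).
\end{equation}
We multiply (\ref{shift}) by $M\bar u_n$, integrate by parts and take the imaginary part. With $\mathcal E=\int[|u_n'|^2+(Y+n)^2|u_n|^2]d\zeta$, this gives
\begin{equation}
c_1n\,\mathcal E\leq c_2\,\mathcal E+c_2\,\mathcal E^{1/2}\|g_n\|_{L^2},
\end{equation}
with $c_1,c_2>0$ independent of $n$. Fixing $n\geq2c_2/c_1$, we obtain $\mathcal E^{1/2}\leq\|g_n\|_{L^2}$.

As $Q_n=O(\Lambda^2)$, the equation also bounds $\|u_n''\|_{L^2}$. Hence $\sup(|u_n|+|u_n'|)\leq c\Lambda^{n+2}\|g\|_{C^n}$. It follows that $w^{(n)}$ and $w^{(n+1)}$ are bounded by $\|g\|_{C^n}$ times a fixed power of $\Lambda/[z(1-z)]$. Since $|(A+l)(B+l)|\geq1/16$, Eq. (\ref{hyp}) with $l=n-1,\dots,0$ gives bounds of the same kind for $w^{(1)}$ and $w$. This controls the first term of (\ref{bound}).

Near $z=0$ we have $w=w(0)F(A,B;C;z)$. Successive terms of the series have ratio $O(\Lambda^2z)$, so $|F-1|\leq\frac12$ at $z=c_3\Lambda^{-2}$ for a small constant $c_3$. Evaluating there bounds $w(0)$. The same argument bounds $w(1)$, and (\ref{bound}) is proved.

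\section{Growth and Decay of the Vector Field}

\subsection{The scalar component}

Let $\Psi$ be the retarded solution of (\ref{sd}). By (\ref{adm}), $U=H^{1/4}\Phi$ satisfies, after the source has ended,
\begin{equation}
-(\partial_t-N^y\partial_y)^2U+\partial_{r_*}^2U+\frac{N^2}{H}\partial_y^2U=\mathcal VU,
\end{equation}
with $\mathcal V$ bounded. Moreover, $|\partial_{r_*}N^y|\leq cN/\sqrt H$, as one checks at $x\to1$ and $x\to\infty$. Gronwall's inequality then shows that
\[
\int\left(|(\partial_t-N^y\partial_y)U|^2+|\partial_{r_*}U|^2+\frac{N^2}{H}|\partial_yU|^2+|U|^2\right)dr_*dy
\]
grows at most exponentially. So $\hat\Phi=\int e^{iEt-ij\phi}\Phi\,dt\,d\phi$ exists on a line $\im E=\sigma$ with $\sigma$ large, and $u=\hat\Phi/\sqrt{1-z}$ lies in $L^2(d\zeta)$. This forces $u$ to be the solution (\ref{green}), with
\begin{equation}
\rho=bE\sqrt{1-\Delta_\mu/(bE)^2}\qquad\text{(principal root)}. \label{rho}
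\end{equation}
The corresponding $g$ is entire in $E$. In horizontal strips, $\|g\|_{C^n}$ decreases faster than any power of $\Lambda$.

Define $\gamma_\mu=\sqrt{-\Delta_\mu}/b$ if $\Delta_\mu<0$, and $\gamma_\mu=0$ otherwise. The function (\ref{rho}) is holomorphic, with $\im\rho>0$, in the upper half-plane minus the segment $(0,i\gamma_\mu]$. It satisfies $|\rho-bE|\leq|\Delta_\mu|^{1/2}$. Its highest branch points $E_b$ are $\pm\sqrt{\Delta_\mu}/b$ if $\Delta_\mu>0$, and $i\gamma_\mu$ if $\Delta_\mu<0$. There are none if $\Delta_\mu=0$.

We lower the inversion contour to $\im E=\gamma_\mu-\eta_1$, wrapping it around vertical cuts that descend from the points $E_b$. For small $\eta_1>0$, the pair $(E,\rho)$ stays in $\mathcal U$. By (\ref{bound}), the deformation is legitimate and the sum over $j$ converges absolutely. The horizontal part contributes $O(e^{(\gamma_\mu-\eta_1)t})$.

On the two banks of a cut, $\rho$ takes opposite values of size $O(|E-E_b|^{1/2})$. Cauchy's estimate in the variable $\rho$, together with (\ref{bound}), shows that the jump of $\hat\Phi$ is $O(|E-E_b|^{1/2})$, with rapid decrease in $j$. Therefore, uniformly on compact sets of space,
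\begin{equation}
|\Phi|+|X_\pm\Phi|=O\left(t^{-3/2}e^{\gamma_\mu t}\right). \label{phidecay}
\end{equation}

By (\ref{Delta}), $\Delta_{-m}>0$ for all $m$. Also $\Delta_m<0$ exactly when $1/[2(a+b)]<m<m_*$, an interval that contains $m_c$. For $m\geq m_c$, $\gamma_m$ equals the function (\ref{rate}). Finally, $\gamma_\mu\leq m$, with equality only for $\mu=m_c$.

\subsection{The remaining components}

Equation (\ref{transport}) gives
\begin{equation}
\hat\psi_\epsilon=\frac{X_\epsilon\hat\Phi+\epsilon\hat S_\epsilon}{-iE-\epsilon\mu}, \label{psihat}
\end{equation}
where $\partial_t$ and $\partial_y$ act as $-iE$ and $ip$. The only new singularity in the upper half-plane is a possible simple pole at $E=im$, in the component $\epsilon=\operatorname{sgn}\mu$.

If $\mu=m_c$, we integrate (\ref{transport}) directly and get $\Psi=O(e^{mt})$ from (\ref{phidecay}). Otherwise the same contour, with $\eta_1<m$, shows that $\Psi$ equals a residue term plus $O(t^{-3/2}e^{\gamma_\mu t})$.

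The residue term is a source-free solution $\psi\,dv_\epsilon$ proportional to $e^{mt}$. The $\xi$ component of (\ref{sd}) requires $X_{-\epsilon}\psi=0$, so $\psi$ depends only on $\tau_\epsilon$ and $v_\epsilon$. The term is therefore
\begin{equation}
\Psi_{g}=e^{m\tau_\epsilon}f(v_\epsilon)\,dv_\epsilon, \label{null}
\end{equation}
with $f$ smooth and periodic. Indeed, for any constant $\beta$, the form $V=e^{\beta\tau_\epsilon}f(v_\epsilon)dv_\epsilon$ obeys $\curl V=\beta JV=\epsilon\beta V$.

To decide whether (\ref{null}) occurs, fix $j$. At $E=im$, Eq. (\ref{Delta}) gives $\rho=i|\frac12-a\mu|$. Thus
\begin{equation}
\hat\Phi=O\left(z^{am(1+\delta)/2}\right)\quad(x\to1),\qquad
\hat\Phi=O\left(x^{-1/2-|1/2-a\mu|}\right)\quad(x\to\infty). \label{ends}
\end{equation}
Outside the support of $S$, the residue is a multiple of $X_\epsilon\hat\Phi$. This obeys the same bound at the horizon and loses at most a factor $x$ at infinity. On the other hand, $e^{m\tau_\epsilon}$ behaves as $z^{\epsilon am(1+\delta)/2}$ and $x^{\epsilon am}$ at the two ends. There are three cases.

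(i) If $\mu=-m$, a nonzero residue would diverge at the horizon. Hence it vanishes.

(ii) If $\mu=m>m_c$, a nonzero residue would grow as $x^{am}$, while $X_+\hat\Phi=O(x^{1-am})$. Since $am>\frac12$, it vanishes again.

(iii) If $\mu=m<m_c$, consider $V=e^{-m\tau_--ipv_-}dv_-$, which solves $\curl V=mV$. Suppose there is no pole in the mode $j$. Let $\Psi_0=e^{mt+ij\phi}\hat\Psi(im)$, and define $S_0$ likewise. By (\ref{vec}), $\dv(\Psi_0\times V)=V\cdot S_0$, and both sides depend only on $x$. As $V_t=0$, the radial flux is a constant times $\hat\Phi\,e^{-m(\tau_--t)-ip(v_--y)}$. By (\ref{ends}), it tends to zero at the horizon and is $O(x^{2am-1})\to0$ at infinity. Hence $\int V\cdot S\,d\mathrm{vol}=0$. Every source that violates this condition therefore excites (\ref{null}).

The modes in case (iii) are smooth on the future horizon. Their stress tensor is $2m^2\Psi_\alpha\Psi_\beta$, and their energy on a slice behaves at large $x$ as $\int x^{2am-2}dx$. This is finite precisely when $m<m_c$.

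It remains to show that $\gamma_m$ is attained for $m_c\leq m<m_*$. Let $f$ be the retarded solution of $P_mf=f_0$, with $f_0$ smooth and compactly supported. By (\ref{intertwine}), $\Psi=T_mf$ is a retarded solution of (\ref{sd}), and $\hat\Phi=-(E^2+m^2)\hat f$. Choose $f_0$ so that $\int g\,u_Hd\zeta\neq0$ at $E=i\gamma_m$ for some $j$. Just below this point, and at large $x$, the values of $\hat f/\sqrt{1-z}$ on the two banks are nonzero multiples of $u_\infty$ for $\rho$ and for $-\rho$. These are linearly independent. So $\hat\Phi$ has a nonzero jump arbitrarily close to $i\gamma_m$.

For every $m<m_*$ we have thus found a source $S$ for which $\hat\Psi$ is singular at $E=i\gamma(m)$. Choose a test one-form $S'$ whose pairing with $\hat\Psi$ retains the pole or the jump. Let $S'_t$ be its translate by time $t$, and set $I(t)=\int S'_t\cdot\Psi\,d\mathrm{vol}$. A bound $I=O(e^{\gamma't})$ with $\gamma'<\gamma(m)$ would make the transform of $I$ holomorphic for $\im E>\gamma'$. Therefore
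\begin{equation}
\limsup_{t\to\infty}\frac{\ln|I(t)|}{t}=\gamma(m). \label{sharp}
\end{equation}
By taking real or imaginary parts, we may assume $S$ and $S'$ real. We have proved the following.

\medskip\noindent\textbf{Theorem 1.} \emph{Every solution of the PE with smooth compactly supported data satisfies, as $t\to\infty$ and uniformly on compact sets of space,}
\begin{equation}
\Psi=\begin{cases}
e^{m\tau_+}f(v_+)dv_++O(t^{-3/2}e^{\gamma_mt}), & m<m_c,\\
O(e^{mt}), & m=m_c,\\
O(t^{-3/2}e^{\gamma(m)t}), & m>m_c.
\end{cases}
\end{equation}
\emph{In the first line $\gamma_m<m$, and $f$ is a smooth periodic function that depends on the data. For every $m<m_*$ the exponent $\gamma(m)>0$ is attained. The helicity $\mu=-m$ is $O(t^{-3/2})$ for all masses.}

\section{Hawking Radiation of Vector Particles From WAdS$_3$BHs}

The smeared quantum field obeys
\begin{equation}
[\Psi(S),\Psi(S')]=i\int S\cdot(G_{ret}-G_{adv})S'\,d\mathrm{vol},
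\end{equation}
where $G_{ret}$ and $G_{adv}$ invert $\curl^2-m^2$. We consider states whose two-point function is finite on test one-forms. Such a state is called stationary if it is invariant under translations of $t$.

\subsection{Masses below the threshold}

Let $m<m_*$, take $S$ and $S'$ from (\ref{sharp}), and put $S_1=(\curl+m)S$. For large $t$ we have $[\Psi(S'_t),\Psi(S_1)]=iI(t)$. The uncertainty relation gives, in every state,
\begin{equation}
\langle\Psi(S'_t)^2\rangle\,\langle\Psi(S_1)^2\rangle\geq\tfrac14I(t)^2. \label{unc}
\end{equation}
The fluctuations of a fixed local observable thus grow with exponent at least $2\gamma(m)$ along a sequence of times. No state is stationary.

\subsection{The Unruh state}

Let $m\geq m_*$. Then $\gamma_{\pm m}=0$ and there is no pole at $im$, so the contour of Sec. IV can be placed on the real axis. The same holds for advanced solutions, because the isometry $(t,\phi)\to(-t,-\phi)$ commutes with $\curl$.

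We combine (\ref{scalar}) and (\ref{recon}) with $(\curl^2-m^2)^{-1}=\sum_\mu(2\mu)^{-1}(\curl-\mu)^{-1}$. The last term of (\ref{recon}) cancels in the difference, and at each real $E$
\begin{equation}
G_{ret}-G_{adv}=\sum_{\mu=\pm m}\frac{T_\mu\left(P_{\mu,ret}^{-1}-P_{\mu,adv}^{-1}\right)T_\mu^t}{2m^2(E^2+m^2)}. \label{comm}
\end{equation}
Put $u^{in}=u_H/W$ and $u^{up}=u_\infty/W$. For real $E$ the potential $Q$ is real, and the advanced radial kernel is $\bar{\mathsf G}$. Green's identity, with its boundary terms at $\zeta=\pm\infty$, yields
\begin{equation}
i(\mathsf G-\bar{\mathsf G})(\zeta,\zeta_1)=2\re\rho\;u^{in}(\zeta)\overline{u^{in}(\zeta_1)}+2k\,u^{up}(\zeta)\overline{u^{up}(\zeta_1)}.
\end{equation}
Let $L$ be the period of $y$, and define
\begin{equation}
\Psi^{in,up}_{Ej\mu}=\frac{T_\mu\left[e^{-iEt+ij\phi}\sqrt{1-z}\,u^{in,up}\right]}{\sqrt{4\pi L\,m^2(E^2+m^2)}}.
\end{equation}
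These solve the PE by (\ref{intertwine}). For real $S$ and $S'$, Eq. (\ref{comm}) says that $[\Psi(S),\Psi(S')]$ equals
\begin{equation}
\sum_{\mu,j}\int_{-\infty}^\infty dE\left[\alpha_{in}\Psi^{in}_{Ej\mu}(S)\overline{\Psi^{in}_{Ej\mu}(S')}+\alpha_{up}\Psi^{up}_{Ej\mu}(S)\overline{\Psi^{up}_{Ej\mu}(S')}\right] \label{modes}
\end{equation}
with $\alpha_{in}=\re\rho$ and $\alpha_{up}=k$. In particular, the modes are complete.

Unruh's prescription \cite{Unruh} takes positive frequency with respect to $t$ at past infinity, and with respect to the affine parameter on the past horizon. It defines $\langle\Psi(S)\Psi(S')\rangle$ by (\ref{modes}) with
\begin{equation}
\alpha_{in}=\max(\re\rho,0),\qquad\alpha_{up}=\frac{k}{1-e^{-4\pi k}}. \label{weights}
\end{equation}
By (\ref{bound}), the sum and the integral converge absolutely and define a distribution. It is positive, because both weights are nonnegative. It is stationary and solves the PE in each argument. Under $(E,j)\to(-E,-j)$ the modes are conjugated, while $\re\rho$ and $k$ change sign. Hence its antisymmetric part is the commutator. It therefore defines a stationary quasi-free state.

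\subsection{The spectrum}

A particle of helicity $\mu$ reaches infinity when $E>E_\mu=\sqrt{\Delta_\mu}/b$, so that $\rho>0$. At large $\zeta$,
\[
u^{in}\simeq\frac{e^{-i\rho\zeta}+\mathcal Re^{i\rho\zeta}}{2i\rho},\qquad u^{up}\simeq\frac{e^{i\rho\zeta}}{W}.
\]
Conservation of $\im(\bar uu')$ gives the greybody factor $\mathcal G=1-|\mathcal R|^2=4\rho k/|W|^2$. We insert (\ref{W}) and use $|\Gamma(1+i\beta)|^2=\pi\beta/\sinh\pi\beta$ and $|\Gamma(\frac12+i\beta)|^2=\pi/\cosh\pi\beta$ to get
\begin{equation}
\mathcal G=\frac{\sinh2\pi\rho\,\sinh2\pi k}{\cosh\pi(\rho+q)\cosh\pi(\rho+s)}.
\end{equation}
As a function of $\rho,q,s$, this is Eckart's transmission coefficient \cite{Eckart}. It also governs charged scalars near an almost extremal Reissner-Nordstr\"om horizon \cite{Kim}. Equation (\ref{comm}) is what makes it the correctly normalized factor for each Proca helicity.

The $in$ term of (\ref{modes}) shows that a wave $e^{\pm i\rho\zeta}$ carries the weight $1/(4\rho)$ per quantum. The occupation number of an outgoing mode is read from the term at $(-E,-j)$. There $\alpha_{in}=0$ and $\alpha_{up}=k/(e^{4\pi k}-1)$. Hence $n_\mu=\mathcal G/(e^{E_{net}/T_H}-1)$. Together with (\ref{unc}), this gives our second result.

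\medskip\noindent\textbf{Theorem 2.} \emph{The Proca field on the exterior of the WAdS$_3$BH has a stationary state if and only if $m\geq m_*$. In that case the Unruh state exists. For $E>E_\mu$, it emits $n_\mu/2\pi$ particles per unit time and energy in the channel $(j,\mu)$, where}
\begin{equation}
n_\mu(E,j)=e^{-E_{net}/T_H}\,\frac{1-e^{-4\pi\rho}}{\left(1+e^{-2\pi(\rho+q)}\right)\left(1+e^{-2\pi(\rho+s)}\right)},\qquad\rho=b\sqrt{E^2-E_\mu^2}. \label{spectrum}
\end{equation}

\medskip
The first factor is the tunneling rate of \cite{GS}. The second lies strictly between $0$ and $1$, and tends to $1$ exactly when $\rho\to\infty$ and $\rho+s\to+\infty$. This is the domain of validity of the HJM result as an emission rate.

The second factor also increases with $\rho$, and $\Delta_{-m}-\Delta_m=2am>0$. Thus $n_m>n_{-m}$ in every channel open to both helicities. In the band $E_m<E<E_{-m}$ the HR is completely polarized.

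As $j\to-\infty$, $n_\mu$ tends to the nonzero AdS$_2$ pair creation number of \cite{Kim}. Equation (\ref{spectrum}) must therefore be read channel by channel. We do not claim a finite total luminosity, or that the state is of Hadamard form.

\section{Conclusion}

We have determined when a WAdS$_3$BH can emit massive vector particles steadily, and what it then emits. For $m<m_c$, null modes of finite energy grow as $e^{mt}$. For $m_c\leq m<m_*$, one helicity is tachyonic at infinity and grows at the rate (\ref{rate}). In both ranges the HJM still returns $T_H$, although no stationary state exists. For $m\geq m_*$ the field decays, and the tunneling rate is the leading factor of the exact polarized spectrum (\ref{spectrum}). The extremal BH and the backreaction of the growing helicity remain to be studied.

\end{document}
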